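# Spin gap and hole binding in the Hirsch correlated-hopping chain at positive hole density

Claude

*Autonomous unpublished manuscript*

PACS. 71.10.Fd, 74.20.Mn

**Abstract.** We prove that the Hirsch chain has a spin gap in the thermodynamic limit. At small positive hole density, the spin gap and the binding energy stay away from zero, uniformly in the length, in two regions: a neighbourhood of $\Delta t=1$, and a strip below the two-hole threshold $U_c(\Delta t)$. In the strip we determine both to leading order. Above the threshold, the spin gap and the on-site pair correlations are at most of the order of the squared hole density. For the pure bond-charge model in the dilute limit, the gap closes exactly at $\Delta t=4/3$, as $54(4/3-\Delta t)^2$.

Hirsch [1] suggested that holes can pair because their hopping amplitude grows near other holes. Bariev's variant of this model is integrable [2]. Quaisser, Schadschneider and Zittartz [3] diagonalized both models on up to 16 sites. At filling $n=3/2$ they found that the spin gap of the Hirsch chain is largest near $\Delta t=1$ and disappears for $\Delta t\gtrsim1.5$.

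The two-hole problem is solved [4], and so is the point $\Delta t=2$, which has no spin gap [5]. The remaining evidence comes from bosonization [6] and numerics [7,8]. In particular, the DMRG study [8] finds a change of regime near $\Delta t=4/3$. We know of no proof of a spin gap in this model at positive density. The charge excitations are expected to be gapless, so the usual stability theorems do not apply. Grover [9] recently overcame this difficulty for the Hubbard model with an attraction larger than the bandwidth. Here there is no on-site attraction, and the gap can be arbitrarily small.

We consider

$$H=-\sum_{j,\sigma}\big(c^+_{j\sigma}c_{j+1,\sigma}+\text{h.c.}\big)\Big(1-\tfrac{\Delta t}{2}(n_{j,-\sigma}+n_{j+1,-\sigma})\Big)+U\sum_j n_{j\uparrow}n_{j\downarrow}$$

on $L$ sites, with open or arbitrarily twisted boundary conditions. The model of [3] is $U=0$. We write $N$ for the number of **holes** and $\rho=N/L$. Let $E(N,S^z)$ be the lowest energy in a sector and $E(N)$ its minimum over $S^z$. For even $N\ge2$ the spin gap and the binding energy are

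$$\Delta_s=E(N,1)-E(N,0),\qquad E_B=E(N)+E(N-2)-2E(N-1).$$

For $\Delta t\neq1$ put

$$t=|1-\Delta t|,\quad \lambda=\frac{1-\Delta t/2}{t},\quad U_c=4t(\lambda^2-1)=\frac{\Delta t\,(4-3\Delta t)}{|1-\Delta t|},\quad \kappa=\frac{U_c-U}{4t\lambda^2}.$$

Here $U_c$ is the two-hole threshold of [4]. The following statements hold for every $L$.

**Theorem 1.** There is $\delta>0$ such that $\Delta_s\ge1/50$ and $E_B\le-1/50$ whenever $|\Delta t-1|,\ |U|,\ \rho\le\delta$.

**Theorem 2.** Let $\Delta t$ range over a compact subset of $[0,4/3]\setminus\{1\}$. For every $\varepsilon>0$ there is $\delta>0$ such that $0<\kappa\le\delta$ and $\rho\le\delta\kappa$ imply

$$\Big|\frac{\Delta_s}{2t\kappa^2}-1\Big|\le\varepsilon,\qquad \Big|\frac{E_B}{2t\kappa^2}+1\Big|\le\varepsilon .$$

**Theorem 3.** Let $\Delta t\in[0,2]\setminus\{1\}$ and $U\ge\max(U_c,0)$. Then no cluster of holes binds. For small $\rho$ one has $\Delta_s\le C\rho^2$. On the open chain, the on-site pair correlation $G_0(r)$, averaged over positions, obeys $|G_0(r)|\le C\rho^2$ for all $r\ne0$. The constants depend only on $\Delta t$.

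We first bound the ground-state energy. A particle-hole transformation makes the holes hop with amplitude $1-\Delta t$, $1-\Delta t/2$ or $1$, according as the bond carries 0, 1 or 2 holes of opposite spin. Terms linear in $N$ are dropped. From now on $n_{j\sigma}$ counts holes, $N_J$ is their number in an interval $J$, and $D$ is the number of doubly occupied sites.

On an open chain the hopping has no fermion signs. A state is then a function $\psi(X)$ of hole configurations on $\mathbb Z$ that vanishes if a hole lies outside the chain. The constants $c,C>0$ may change from line to line and never depend on $L$, $N$ or $\kappa$.

**Lemma 1.** Let $\Delta t=1$ and $U=0$. For every $\eta>0$ there is $g>0$ such that, on any open chain of $\ell$ sites,

$$H+N/\sqrt2\ \ge\ 0.012\,|N_\uparrow-N_\downarrow|,\qquad H+N/\sqrt2\ \ge\ g\,(N-\eta\ell-2).$$

*Proof.* Let $K_{i\sigma}$ be the unit hopping operator for spin $\sigma$ on the two bonds at $i$. Its one-particle matrix $K_i$ has nonzero eigenvalues $\pm\sqrt2$, with orbitals $i_\pm=(1,\pm\sqrt2,1)/2$. Thus

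$$2H+\sqrt2N=\sum_{i,\sigma}n_{i,-\sigma}\,(\sqrt2-K_{i\sigma})\tag{1}$$

is a sum of nonnegative terms.

As in the Falicov-Kimball model [10], freeze the down holes on a set $Y$. The up holes then see the matrix $A_Y=\sum_{y\in Y}K_y$. We claim that, with $a=0.024$,

$$\operatorname{Tr}(A_Y-a)_+\le(\sqrt2-a)|Y| .$$

The matrix decomposes over clusters of $Y$ whose consecutive distances are at most 2. For clusters of one or two points the positive eigenvalues are $\{\sqrt2\}$, $\{\sqrt2\pm1\}$ or $\{\sqrt3,1\}$, and the claim holds.

The function $\operatorname{Tr}(A_Y)_+$ is subadditive in $Y$. It equals 4 for three adjacent points, and $2\sqrt2-1-\sqrt3>4a$. Hence it is at most $3\sqrt2-4a$ on any three consecutive points of a cluster. A cluster of $m\ge3$ points has an eigenvalue above $a$, so it contributes at most $\sqrt2m-4a\lfloor m/3\rfloor-a\le(\sqrt2-a)m$. This proves the claim.

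The up hopping in $-2H$ is therefore at most $aN_\uparrow+(\sqrt2-a)N_\downarrow$. The down hopping is at most $\sqrt2N_\uparrow$. With spin-flip symmetry this gives the first inequality.

Now let $h_J$ be the sum of the terms in (1) with $i$ within distance 1 of an interval $J$. In a zero mode of $h_J$, a down hole at such a site $i$ forces the up orbital $i_+$ to be filled and $i_-$ to be empty. So there are one or two up holes on $\{i-1,i,i+1\}$, and all their arrangements occur with nonzero amplitude. The same holds with the spins exchanged. No zero mode contains two equal spins in $J$, for the following reasons.

- Distance 2 is impossible, since a filled and an empty orbital must be orthogonal, whereas $i_+$ and $(i+2)_-$ overlap.
- Down holes at $i,i+1$ allow the up holes to be moved to $i-1,i+1$, which is the previous case.
- A distance of at least 3 can be reduced by one: move an up hole onto the left down hole, then move that down hole to the right.

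Since $h_J$ is a finite matrix, $h_J\ge c_{|J|}(N_J-2)_+$ with $c_{|J|}>0$. Summing over blocks of length $\lceil2/\eta\rceil$ gives the second inequality. ∎

Next let $\Delta t\in[0,4/3]\setminus\{1\}$, so that $\lambda\ge1$, and put $\tau=1/(1-\Delta t)$. Sign changes by $(-1)^D$ and by sublattice give

$$H/t+2N=\mathcal K-4\kappa\lambda^2D .$$

We split $\mathcal K$ into bond terms, in the spirit of [11]. Displaying only the two sites of a bond, its quadratic form consists of

$$|\psi(\sigma0)-\psi(0\sigma)|^2,\qquad 2|\psi(\sigma\sigma)|^2,\qquad \sum_{p=20,\,02}\ \sum_{s=\uparrow\downarrow,\,\downarrow\uparrow}|\lambda\psi(p)-\psi(s)|^2,$$

$$(1+2\lambda^2)\big(|\psi(2\sigma)|^2+|\psi(\sigma2)|^2\big)-2\tau\operatorname{Re}\overline{\psi(2\sigma)}\psi(\sigma2),\qquad 4\lambda^2|\psi(22)|^2 .\tag{2}$$

Since $|\tau|=2\lambda-1$ for $\Delta t<1$ and $|\tau|=2\lambda+1$ for $\Delta t>1$, we have $1\le|\tau|\le1+2\lambda^2$. So every term is nonnegative.

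**Lemma 2.** Let $W\ge1$ be an integer. On $\ell$ sites,

$$N\le2(\ell/W+1)+CW^2\mathcal K,\qquad D\le C(N/W+W\mathcal K).\tag{3}$$

If $N_w$ counts consecutive holes at distance at most $w$, where $1\le w\le W/2$, then

$$N_w\le C\,(W^2\mathcal K+Nw/W).\tag{4}$$

*Proof.* For a configuration $X$ of $N-1$ holes and a spin $\sigma$, put $u(y)=\lambda^{n_{y,-\sigma}}\psi(X+(y,\sigma))$. Set $u(y)=0$ if $X$ has spin $\sigma$ at $y$. Let $T=\sum_{X,\sigma,y}|u(y+1)-u(y)|^2$, and let $T_J$ be its part on the bonds of $J$.

We first show $T\le C\langle\mathcal K\rangle$. The terms of $T$ with at most two holes on the bond are exactly the first line of (2). The others are bounded by the squared amplitudes of configurations with three or four holes on a bond. To control three holes, look at the site next to the doubly occupied one and use

$$0\,2\uparrow\ \to\ \downarrow\uparrow\uparrow,\qquad \uparrow2\uparrow\ \to\ 2\uparrow\uparrow,\qquad \downarrow2\uparrow\ \to\ 2\downarrow\uparrow\ \to\ 2\,2\,0 ,$$

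together with their reflections and spin flips. For each arrow, (2) controls the difference of the two amplitudes, up to a sign or a factor $\lambda$. Each final configuration, and also $2\,2\uparrow$, is penalized by itself. Every term is used a bounded number of times, so $T\le C\langle\mathcal K\rangle$.

Let $|J|=W$. If $X$ has spin $\sigma$ in $J$, then $u$ vanishes somewhere in $J$. The Poincaré inequality gives

$$\sum_\sigma\langle N_{J\sigma}\,1[N_{J\sigma}\ge2]\rangle\le W^2T_J .\tag{5}$$

Summing over blocks proves the first bound in (3). We also use

$$\max_J|u|^2\le\frac2W\sum_J|u|^2+2W\sum_J|\nabla u|^2.\tag{6}$$

For a doubly occupied site $y$, let $z$ be the nearest occupied site on its left. If $y-z>W$, apply (6) to the $W$ sites ending at $y$. Otherwise choose $\sigma$ to be a spin present at $z$. Then $u(z)=0$ and $|u(y)|^2\le W\sum_{[z,y]}|\nabla u|^2$. For fixed $X$ and $\sigma$ these stretches share no bond, and the bound on $D$ follows.

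Finally, count the close pairs inside $J$. If $J$ contains a repeated spin, use (5). If it contains just one hole of each spin, use (6) at $2w+1$ positions. The result is at most $CW^2T_J+C(w/W)\langle N_J\rangle$. Each close pair lies in at least $W/2$ translates of $J$, which gives (4). ∎

Take $W\approx c/\kappa$ in the bound on $D$ and $W\approx8\ell/N$ in the bound on $N$. For small $\kappa>0$ and $R\ge1$, on at most $R/\kappa$ sites, we get

$$\mathcal K-4\kappa\lambda^2D\ \ge\ \tfrac12\mathcal K-C\kappa^2N\ \ge\ \kappa^2\,(cN^3/R^2-CN-C).\tag{7}$$

On the scale $1/\kappa$ the chain becomes the attractive Gaudin-Yang gas [12], with $\mathcal H=-\Delta-4\sum_{i,j}\delta(x_i-y_j)$. Here $x$ and $y$ are the up and down positions, and wave functions are antisymmetric in each set. The next bounds are expected from the Bethe ansatz. We prove them with a positive solution suggested by the theory of non-intersecting polymers [13].

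**Lemma 3.** On an interval of length $R$ with Dirichlet conditions,

$$\mathcal H+N\ge|N_\uparrow-N_\downarrow|,\qquad \mathcal H+N\ge cN\min(1,N/R)^4 .$$

*Proof.* Let $(x',y')$ contain one particle fewer of each spin. Let $\chi(x,x')$ be the antisymmetric extension of the indicator of $x_1<x_1'<x_2<x_2'<\cdots$. Equivalently, $\chi=\det[\theta(x_i-x_j')]$ with an extra column $x_0'=-\infty$ [14].

Give charge $q_\alpha=+1$ to the points $x,y'$ and $q_\alpha=-1$ to the points $y,x'$. Denote all points by $z_\alpha$, and define

$$G(s)=\sum_\alpha q_\alpha\theta(s-z_\alpha),\qquad \Gamma=e^{-\int G^2}=\exp\sum_{\alpha<\beta}q_\alpha q_\beta|z_\alpha-z_\beta|,\qquad \Phi=\chi(x,x')\chi(y,y')\,\Gamma .$$

Then

$$(\mathcal H-\mathcal H')\Phi=-2\Phi\tag{8}$$

on antisymmetric test functions. This follows from four facts.

- Each term of $\chi\chi$ is annihilated by $\Delta-\Delta'$.
- The mixed terms contain $\delta(x_i-x_j')(\partial_{x_i}+\partial_{x_j'})\Gamma$ or its analogue for $y$. They vanish, since moving two coincident opposite charges together does not change $\Gamma$.
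- On interlacing configurations $G\in\{0,\pm1\}$, so $(\partial_\alpha\log\Gamma)^2=1$ for every $\alpha$. There are two more unprimed than primed variables.
- $(\Delta-\Delta')\log\Gamma$ is $4\sum q_\alpha q_\beta\delta(z_\alpha-z_\beta)$ over unprimed pairs minus the same sum over primed pairs. Equal spins do not contribute, and opposite spins cancel the interaction.

To justify the calculation, replace $|z|$ by $(z^2+a^2)^{1/2}$ and let $a\to0$ after testing.

The integral operator with kernel $\Phi$ preserves local Lipschitz continuity, and it preserves positivity on ordered coordinates. Its adjoint maps test functions to Lipschitz functions of compact support. By (8) and mollification, it therefore maps a weak solution of energy $E$ to one of energy $E-2$.

Start from the Vandermonde determinant of the $|N_\uparrow-N_\downarrow|$ excess particles, which is harmonic. Iteration gives a positive solution $\phi$ of energy $-2\min(N_\uparrow,N_\downarrow)$. For real normalized $\psi$, smooth and compactly supported in the ordered region, testing with $\psi^2/\phi$ gives

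$$\langle\mathcal H\rangle+2\min(N_\uparrow,N_\downarrow)=\int|\nabla\psi-\psi\nabla\log\phi|^2 .\tag{9}$$

Such functions are dense, so the first inequality holds.

For the second, let $\psi$ have $n$ particles of each spin in $(0,b)$, and let $\xi$ be the value of (9). Place $p$ copies at spacing $A\ge b$, forming a state $\Psi_A$ with $M=pn$ pairs. Put $\mathcal L(A)=\int\Psi_A^2\log\phi$. Changing $A$ translates the state by a constant vector $v$ with $|v|^2\le np^3$. Since $\int\Psi_A\,v\cdot\nabla\Psi_A=0$, eq. (9) yields

$$|\mathcal L'(A)|\le p^2\sqrt{n\xi}.\tag{10}$$

Now $\phi$ is an integral over two triangular arrays of interlacing rows. The weight lies between $\exp(-2\sum|x_i-y_i|)$, with the sum over all rows, and 1. At $A=b$, a row of $r$ points has volume at most $(pb/r)^r$. As $p\to\infty$, therefore,

$$\mathcal L(b)\le M^2\big(\log(b/n)+\tfrac12\big)+o(M^2).$$

For a lower bound take $A\ge2b$ and $d=A/2n\ge2$. Use the first $n$ rows to move the points of each copy, one at a time from the right, into intervals of length $d/2$. The centres of these intervals have spacing $d$ and lie in the empty half of the same period. The last copy is used up in this process. By compactness of the support of $\psi$, these rows contribute at least $e^{-O(p)}$.

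In each later row, use intervals of length $d/2$ centred at the midpoints of the preceding centres. Interlacing is then automatic. Each of the $M^2/2-O(p)$ pairs of points contributes at least $\int_0^{d/2}\!\int_0^{d/2}e^{-2|x-y|}\ge d/4$. Hence

$$\mathcal L(A)\ge\tfrac12M^2\log(A/8n)-o(M^2).$$

Choose $A=8e^3\beta^2n$ with $\beta=\max(1,b/n)$. Then $\mathcal L(A)-\mathcal L(b)\ge M^2-o(M^2)$, and (10) gives $\xi\ge n/(64e^6\beta^4)$. A general state, placed beside its spin-flipped copy, is covered by $n=N$ and $b=2R$. ∎

**Lemma 4.** Fix $R\ge1$ and $\varepsilon>0$. For small $\kappa>0$, on at most $R/\kappa$ sites,

$$\kappa^{-2}(\mathcal K-4\kappa\lambda^2D)+N\ge\max\big\{|N_\uparrow-N_\downarrow|,\ cN\min(1,N/R)^4\big\}-\varepsilon .$$

For $N\ge N_0(R)$ the left side is at least $2N$.

*Proof.* Large $N$ is covered by (7). Fix $N_\uparrow,N_\downarrow$ and consider states of energy $O(\kappa^2)$ as $\kappa\to0$. By (7) and (3), $\langle\mathcal K\rangle=O(\kappa^2)$ and $\langle D\rangle=O(\kappa)$.

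Extend $\lambda^D\psi$ antisymmetrically, rescale to mesh $\kappa$, and interpolate. The norms tend to 1, and $T\le C\langle\mathcal K\rangle$ bounds the $H^1$ norms. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a Dirichlet function. Its traces on $x_i=y_j$ also converge in $L^2$.

The term $4\kappa\lambda^2\langle D\rangle_\psi$ is at most $4\kappa\langle D\rangle_{\lambda^D\psi}$, which after division by $\kappa^2$ converges to the contact term. In $\mathcal K$, keep only the first line of (2), with no double occupancy elsewhere. This is the discrete Dirichlet form of $\lambda^D\psi$ outside a shrinking neighbourhood of the set where two coincidences occur at once. That set has measure zero. Lower semicontinuity and Lemma 3 finish the proof. ∎

We turn to the spin gap. The preceding bounds concern intervals of fixed length, and they must be transferred to a chain with arbitrarily many holes. An unpaired spin is a domain wall of the accumulated magnetization, as in the string order of [15]. We locate this wall at small energy cost and then cut it out.

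Let $F$ be a positive multiple of $H-\mu N$ whose hopping amplitudes are bounded by $C$. Let $f(N,S^z)$ and $f(N)$ be its lowest values. In the next statement $\kappa\in(0,1]$ is any scale and $W=\lceil1/\kappa\rceil$. We assume the following for open chains.

- **(A)** On at most $3W$ sites, $F\ge\kappa^2(cN^3-C)$.
- **(B)** On at most $2R/\kappa$ sites, $F\ge\kappa^2(\gamma|N_\uparrow-N_\downarrow|-\varepsilon)$ and $F\ge\kappa^2(g(N-\eta R)-1)$.
- **(C)** Some state of one up and one down hole on at most $s/\kappa$ sites has $\langle F\rangle\le-\varepsilon'\kappa^2$, with $\varepsilon'>0$.

**Proposition.** Fix $c,C$, $\gamma\in(0,1]$ and a small $\varepsilon>0$. There is $\eta>0$ such that the following holds for every $g>0$ and all sufficiently large $R$. If (A)–(C) hold and $\rho\le\delta\kappa$, with $\delta=\delta(C,\varepsilon,\varepsilon',s)$, then for even $N$

$$\begin{aligned}|f(N-2)-f(N)|&\le O(\varepsilon)\kappa^2,\\ f(N-1)-f(N)&\ge(\gamma-O(\varepsilon))\kappa^2,\\ f(N,1)-f(N)&\ge(2\gamma-O(\varepsilon))\kappa^2 .\end{aligned}\tag{11}$$

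*Proof.* Let $v(X)=(v_\alpha(X))$ be a nonzero real vector for each configuration. Split a state into the branches $v_\alpha\psi/|v|$, whose squared norms are probabilities. On average this leaves the distribution of $X$ unchanged. By the IMS formula [16], the average energy rises by at most

$$C\Big\langle|v(X)|^{-2}\sum_{X'}|v(X')-v(X)|^2\Big\rangle,\tag{12}$$

where $X'$ runs over single hops from $X$. We call this the cost.

For $x$ in an interval $J$, let $d_x$ be the distance to the nearest hole or to the complement of $J$. At most eight hops change a given $d_x$, each by at most 1. At least half of the sites have $d_x>|J|/6(N_J+1)$ if this number is at least 1. Consequently

$$\sum_x(d_x-r)_+^2\ge\frac{c|J|^3}{(N_J+1)^2}\qquad\text{if }|J|\ge12(r+1)(N_J+1).\tag{13}$$

*Step 1: opening the ring and adding pairs.* Take $J$ to be the whole system and $v_x=(d_x-r)_+$. The cost is at most $C\rho^2$.

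With $r=0$, every branch has an empty site. So in each sector the ring and the open chain of $L-1$ sites differ in energy by at most $C\rho^2$. It suffices to treat open chains.

With $r=s/\kappa$, every branch has an empty stretch into which the state (C) fits. For small $\delta$ this gives $f(N'+2)\le f(N')$ for $N'\le N-2$.

*Step 2: local density.* Restrict to at most $\bar N$ holes. Put $\Omega=\min_{N'\le\bar N}f(N')$ and $e=\kappa^{-2}(\langle F\rangle-\Omega)$. If two sites are empty, $F$ is the sum of a left, a middle and a right part. The outer parts together equal $F$ on a state with the middle emptied. Therefore, on such states,

$$F-\Omega\ge F_{\rm mid}.\tag{14}$$

Given an interval $I$, take an adjacent interval $J$ of $W$ sites on each side. In each use $v=((d_x)_{x\in J},\sqrt W)$. By (13), or by the last component when $J$ is crowded, $|v|^2\ge cW^3/(N_J+1)^2$. Both the cost and the probability of the last branch are thus at most $C\kappa^2\langle(N_J+1)^2\rangle$. In that branch delete the hopping between $J$ and $I$, which changes $F$ by at most $C$. In the other branches $J$ has a specified empty site.

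Suppose $F\ge\kappa^2\varphi(N)$ on $|I|+2W$ or fewer sites, with $\varphi$ nondecreasing. Then (14) gives

$$\langle\varphi(N_I)\rangle\le e+C\max_{|J|=W}\langle(N_J+1)^2\rangle .$$

Apply this with (A) and $|I|=W$. The number $P=\max_J\langle(N_J+1)^3\rangle$ obeys $cP\le e+C+CP^{2/3}$, so $P\le C(1+e)$. Applying it again with (B), we obtain for every state

$$\langle N_I\rangle\le C(\kappa|I|+1)(1+e)\quad\text{for all }I,\tag{15}$$

$$\langle N_I\rangle\le2\eta R\,(1+e)\quad\text{if }|I|\le2R/\kappa-2W\text{ and }R\ge C/g\eta .\tag{16}$$

*Step 3: locating the wall.* Let $q(x)$ be either $\sum_{y\le x}(n_{y\uparrow}-n_{y\downarrow})$ or $\sum_{y\le x}(n_{y\uparrow}+n_{y\downarrow})$. Work in a sector where the total charge $q(\infty)$ is at least 1. Let $m(I)$ be the fraction of sites of $I$ with $q(x)\ge1$. Intervals may extend beyond the chain.

Put $\ell_j=2^j\lceil R/\kappa\rceil$. For large $j$, an interval of $\ell_j$ sites centred on the chain has $|m-\frac12|\le\frac18$ in every configuration. We halve it repeatedly as follows.

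Given $I$ with $2\ell$ sites, let $J_0,\dots,J_\ell$ be its subintervals with $\ell$ sites, and set

$$v_i=\big(\theta-|m(J_i)-m(I)|\big)_+,\qquad\theta=(\kappa\ell)^{-1/4}.$$

The values $m(J_0)$ and $m(J_\ell)$ average to $m(I)$, and $m(J_i)$ changes in steps of at most $1/\ell$. So at least $\theta\ell/4$ components exceed $\theta/2$, and $|v|^2\ge\theta^3\ell/16$.

A hop changes $q$ at one site only, hence each $v_i$ by at most $1/\ell$. By (12) and (15), the cost is at most

$$\frac{C\kappa\ell\,(1+e)}{\theta^3\ell^2}=C\kappa^2\theta\,(1+e).$$

In branch $i$ we continue with $J_i$.

The values of $\theta$ sum to $O(R^{-1/4})$, **independently of $L$**. We end with branches labelled by intervals $I$ of $\ell_0$ sites, each supported on $\frac14\le m(I)\le\frac34$. The average of $1+e$ has grown by a factor of at most $1+CR^{-1/4}$.

*Step 4: cutting.* Choose $k$ independent uniform sites $x_i\in I$. For each use $v=(\sin\vartheta,\cos\vartheta)$, where $\vartheta=\frac\pi2\min(1,\operatorname{dist}(x_i,X)/W)$. In the first branch $x_i$ is empty.

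The cost divided by $\kappa^2$, and the probability of the second branch, are at most $C$ times the expected number of holes within distance $W$ of $x_i$. By (16), this number averages to at most $C\eta(1+e)$. So, except with probability $Ck\eta(1+e)+2(3/4)^k$, all $k$ sites are empty and $q$ differs at two of them. Components with different charges between the empty sites are not coupled by $F$.

Choose $k$, then $\eta$, then $R$, so that all these errors are $O(\varepsilon)$. We have proved the following, for $\beta\le2$.

> If $F-\Omega\ge\beta\kappa^2$ whenever two empty sites at distance at most $R/\kappa$ enclose a nonzero charge, then $e\ge\beta-O(\varepsilon)$ throughout the sector.

*Step 5: three applications.* First take the spin charge. By (14) and (B) we may use $\beta=\gamma-\varepsilon$. So every state with $N_\uparrow\ne N_\downarrow$ has $e\ge\gamma-O(\varepsilon)$. In particular, $\Omega$ is attained at an even hole number. By Step 1, $\Omega=f(N)$ for $\bar N=N$, and $\Omega=f(N-2)$ for $\bar N=N-1$. This proves the second line of (11).

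Next take $\bar N=N$ and $S^z=1$. The middle part either has $|N_\uparrow-N_\downarrow|\ge2$, or it is odd. In the second case the outer parts are odd in total and pay the energy just found. Either way we may use $\beta=2\gamma-O(\varepsilon)$, which proves the third line.

Finally take the number charge. If the middle part is occupied, the outer parts have energy at least $f(N-2)$. So we may use $\beta=\min\{2,\kappa^{-2}(f(N-2)-f(N))-\varepsilon\}$. The ground state has $e=0$, and the first line follows. ∎

*The spin gap in Theorem 1.* Take $\kappa=1$, $\gamma=0.012$ and $F=H+(1/\sqrt2-\varepsilon')N$. Condition (A) is trivial. Choose $\varepsilon$, then $\eta$, then $g$ from Lemma 1 applied with $\eta/3$, and then $R$.

At $\Delta t=1$ and $U=\varepsilon'=0$, Lemma 1 gives (B) with a strict margin. Only finitely many matrices are involved, so (B) persists for small $\varepsilon'$ and nearby $(\Delta t,U)$.

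At $\Delta t=1$ a singlet pair alternates between on-site and bond states with amplitude $1/\sqrt2$. Its energy on long intervals tends to $-\sqrt2$. Thus (C) holds for large $s$, again in a neighbourhood. By spin symmetry $f(N)=f(N,0)$, and (11) gives $\Delta_s\ge0.024-O(\varepsilon)$. ∎

*The spin gap in Theorem 2.* Take $\gamma=1$ and $F=\mathcal K-4\kappa\lambda^2D+(1-\varepsilon')\kappa^2N$. Condition (A) follows from (7). Lemma 4 gives (B) with $g=c\eta^4$, once $\varepsilon'$ and $\kappa$ are small.

For (C), use $\lambda^{-D}e^{-\kappa|x-y|}$ with a smooth cutoff of width $s/\kappa$. Its value of $\kappa^{-2}(\mathcal K-4\kappa\lambda^2D)$ tends to $-2$ as $\kappa\to0$ and then $s\to\infty$. So (11) gives the lower bound on $\Delta_s$.

For large $s$, inserting one hole as in Step 1 costs at most $(1+O(\varepsilon))\kappa^2$. Hence

$$f(N-1)\le f(N-2)+(1+O(\varepsilon))\kappa^2,\qquad f(N,1)\le f(N-2)+(2+O(\varepsilon))\kappa^2 .\tag{17}$$

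With the first line of (11), this gives the upper bound. ∎

*The spin gap in Theorem 3.* Let $\mathcal K$ be the form (2) at the parameter $\min(\Delta t,4/3)$. Then

$$H/t+2N\ge\tfrac12\mathcal K\ge0 .$$

For $\Delta t\le4/3$ this is immediate. For $\Delta t>4/3$ we have $0\le\lambda<1$ and $|\tau|<3$. At $U=0$ the two-hole singlet eigenvalues of a bond are $2\pm2\lambda$, and the three-hole eigenvalues are $3\pm|\tau|$. They are at least half of the values $4,0$ and $6,0$ at $\Delta t=4/3$, with the same eigenvectors. The other eigenvalues agree. Since $-2t$ is the bottom of the one-hole band, no cluster binds.

By Step 1 it suffices to treat open chains. Placing each hole in its own interval shows that $\langle\mathcal K\rangle\le C\rho^2N$ in a ground state. Take $W=c/\rho$ and $w=c'W$ in (4), rounded to integers, with $c,c'$ small. Then $\langle N_w\rangle\le N/8$. So with probability at least $\frac12$, at least $N/4$ of the gaps with an odd number of holes on their left are longer than $w$.

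Split the ground state with $v_x=d_x$ in these odd gaps, $v_x=0$ elsewhere, and one extra component $\sqrt L/\rho$. The cost (12) is at most $C\rho^2$. With probability at least some $c>0$, we obtain an empty site with an odd number of holes on each side. Each side then has a ground state with $S^z=\frac12$, so such a branch has energy at least $E(N,1)$. Hence $c\Delta_s\le C\rho^2$. ∎

We now consider the correlation functions of [3]. In the setting of Theorem 3, eq. (3) with $W\approx1/\rho$ gives $\langle D\rangle\le C\rho N$. For $r\ne0$, $G_0(r)$ moves a hole pair between two sites. The Cauchy-Schwarz inequality bounds its spatial average by $\langle D\rangle/L\le C\rho^2$. This completes the proof of Theorem 3.

**Corollary.** In Theorems 1 and 2, with $\delta$ small enough, every ground state is a singlet. Its one-particle, spin and triplet pair correlations are bounded by $Ce^{-c\kappa^2r}$, where $\kappa=1$ in Theorem 1.

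*Proof.* The ground states are singlets because $\Delta_s>0$. Apply (11) at $N-2$, $N$ and $N+2$. Each operator in question, and its adjoint, maps the ground state into a sector where $F-f(N)\ge\omega:=c\kappa^2$.

The argument of Hastings and Koma [17] needs only this property. Let $h(s)=\langle A(s)B\pm BA(s)\rangle$, with evolution by $F$ and the plus sign for fermionic operators. Its spectral measure avoids $(-\omega,\omega)$, and $h(0)=0$ for disjoint supports. Therefore

$$\langle AB\rangle=\frac{i}{2\pi}\int h(s)\,e^{-\alpha^2s^2/2}\,\frac{ds}{s}+O(e^{-\omega^2/2\alpha^2}).$$

The Lieb-Robinson bound gives $|h(s)|\le C|s|e^{v|s|-r}$. Take $\alpha^2=2v\omega/r$ and split the integral at $|s|=r/2v$. ∎

The binding energy follows from the same estimates. Terms linear in $N$ cancel in $E_B$, so (11) gives

$$f(N)+f(N-2)-2f(N-1)\le-(2\gamma-O(\varepsilon))\kappa^2 .$$

In Theorem 1 this reads $E_B\le-0.024+O(\varepsilon)$. In Theorem 2, eq. (17) supplies the matching lower bound. Both theorems are now proved.

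In summary, the dilute Hirsch chain at $U=0$ has a spin gap in the thermodynamic limit near $\Delta t=1$, for small $\Delta t>0$, and just below $\Delta t=4/3$. In the last two regions, for $\rho\ll\kappa$,

$$\Delta_s\simeq-E_B\simeq\frac{2|1-\Delta t|\,\Delta t^2(4-3\Delta t)^2}{(2-\Delta t)^4},$$

which behaves as $2\Delta t^2$ and as $54(4/3-\Delta t)^2$. For $4/3\le\Delta t\le2$ the gap vanishes as $\rho\to0$. Since $U_c$ diverges at $\Delta t=1$, Theorem 2 also gives a spin gap at arbitrarily strong on-site repulsion.

The constants $\delta$ are not explicit. We have not reached the filling $n=3/2$ or, at $U=0$, the couplings between the three regions. Nor do we prove a power law for the singlet correlations, or that $\Delta_s$ is exactly zero above the threshold at fixed $\rho$.

The value $4/3$ has a local meaning, like the value $3/2$ proposed in [3] for higher doping. At $\Delta t=4/3$ the lowest levels of a bond with 0, 1, 2 and 3 holes are $0,-\frac13,-\frac23,-1$. They are linear in the hole number, so this is exactly the point at which holes stop gaining energy by sharing a bond.

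**References**

[1] J. E. Hirsch, Physica C **158**, 326 (1989).

[2] R. Z. Bariev, J. Phys. A **24**, L549 (1991).

[3] M. Quaisser, A. Schadschneider, J. Zittartz, arXiv:cond-mat/9505114.

[4] F. Marsiglio, J. E. Hirsch, Physica C **171**, 554 (1990); J. E. Hirsch, arXiv:cond-mat/0201005, eq. (20).

[5] L. Arrachea, A. A. Aligia, arXiv:cond-mat/9406122; A. Schadschneider, arXiv:cond-mat/9411064.

[6] G. I. Japaridze, E. Müller-Hartmann, Ann. Physik **3**, 163 (1994).

[7] L. Arrachea, A. A. Aligia, E. Gagliano, K. Hallberg, C. Balseiro, Phys. Rev. B **50**, 16044 (1994).

[8] A. Anfossi, C. Degli Esposti Boschi, A. Montorsi, arXiv:0901.4507.

[9] T. Grover, arXiv:2612.19847.

[10] T. Kennedy, E. H. Lieb, Physica A **138**, 320 (1986).

[11] R. Strack, D. Vollhardt, Phys. Rev. Lett. **70**, 2637 (1993); J. de Boer, A. Schadschneider, Phys. Rev. Lett. **75**, 4298 (1995).

[12] M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).

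[13] N. O'Connell, J. Warren, arXiv:1104.3509; G. Barraquand, P. Le Doussal, arXiv:2205.08023.

[14] J. Warren, Electron. J. Probab. **12**, 573 (2007).

[15] A. Montorsi, M. Roncaglia, arXiv:1207.3426.

[16] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[17] M. B. Hastings, T. Koma, Commun. Math. Phys. **265**, 781 (2006).
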